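\documentclass[a4paper,12pt,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\D{{\mathbb D}}
\def\T{{\mathbb T}}
\def\M{{\mathcal M}}
\def\X{{\mathcal X}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}
\title[The inverse spectral theorem for compact Hankel operators]
{A short proof of the inverse spectral theorem\\ for compact Hankel operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
G\'erard and Grellier proved that the symbols of compact Hankel operators
on the circle are in bijection with decreasing sequences of singular values
labelled by finite Blaschke products, and they computed the inverse map in
the finite rank case. We give a short and self-contained proof of this
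theorem, which treats all ranks and all multiplicities at once. The main
step shows that an abstract pair of compact antilinear operators, whose
squares differ by a rank one operator, is intertwined with a Hankel
operator and its shift. No asymptotic stability theorem is needed for this.
The Blaschke products are obtained from an identity between two reproducing
kernels.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Hankel operators link function theory with rational approximation and
control theory, as the monograph \cite{Pe} explains. Their inverse spectral
theory was renewed by the study of the cubic Szeg\H{o} equation
\cite{GG1,GG2}, whose Lax pairs involve a Hankel operator and its shift. In
\cite{GG3}, later expanded into \cite{GG4}, G\'erard and Grellier showed
that the spectral data of this pair parametrize all compact Hankel
operators. We give here a simpler proof of their theorem.

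Let $L^2_+$ be the Hardy space of the unit circle $\T$, whose elements are
also viewed as holomorphic functions on the disc $\D$. Inner products
$(f|g)$ are linear in $f$, and all sums written with $\oplus$ are
orthogonal. We denote by $\Pi$ the orthogonal projector of $L^2(\T)$ onto
$L^2_+$, and by $S$ the multiplication by $z$ on $L^2_+$. For $u\in L^2_+$
and a polynomial $f$, put
$$H_uf:=\Pi(u\overline f)\ .$$
By Hartman's theorem \cite{Ha}, \cite[Chapter 1]{Pe}, $H_u$ extends to a
compact antilinear operator on $L^2_+$ if and only if $u$ belongs to
$VMO_+:=VMO(\T)\cap L^2_+$. The shifted operator is $K_u:=S^*H_u=H_uS$.

An antilinear operator $H$ is called \emph{symmetric} if $(Hx|y)=(Hy|x)$.
In that case $H^2$ is linear and nonnegative, $(H^2x|x)=\|Hx\|^2$, and the
range of $H$ is dense in $(\ker H)^\perp$. A \emph{conjugation} is an
antilinear isometric involution; it is symmetric and preserves
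orthogonality. The operators $H_u$ and $K_u$ are symmetric, and the
identities $H_u1=u$ and $SS^*=I-(\,\cdot\,|1)1$ give
\begin{equation}\label{basic}
H_uf=zK_uf+(u|f)\ ,\qquad H_u^2=K_u^2+(\,\cdot\,|u)u\ .
\end{equation}

\subsection{Singular values and Blaschke products}
For $u\in VMO_+\setminus\{0\}$ and $s\ge0$, set
\begin{gather*}
E_u(s):=\ker(H_u^2-s^2I)\ ,\qquad F_u(s):=\ker(K_u^2-s^2I)\ ,\\
\Sigma_H(u):=\{s\ge 0:\ u\not\perp E_u(s)\}\ ,\qquad
\Sigma_K(u):=\{s\ge 0:\ u\not\perp F_u(s)\}\ .
\end{gather*}
Let $\Omega_n$ be the set of lists $s_1>\dots>s_n>0$, and $\Omega_\infty$
the set of strictly decreasing sequences tending to $0$. Let $\Omega$ be
the union of these sets for $1\le n\le\infty$. For an element of $\Omega$
we always write
$$\rho_j:=s_{2j-1}\ ,\qquad \sigma_k:=s_{2k}\ .$$
Let $\mathcal B$ be the set of finite Blaschke products. Those of degree
$d\ge 0$ are the functions
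\begin{equation}\label{blaschke}
\Psi(z)={\rm e}^{-i\psi}\,\frac{z^d\,\overline D(1/z)}{D(z)}\ ,
\end{equation}
where $\psi\in\R$, and $D$ belongs to the space $\C_d[z]$ of polynomials of
degree at most $d$ and has no zero in $\overline\D$.

The spectral data are defined by the following statement from \cite{GG3},
which we prove as well.

\begin{proposition}\label{direct}
Let $u\in VMO_+\setminus\{0\}$.
\begin{enumerate}
\item There is a list $(s_r)\in\Omega$ such that $\Sigma_H(u)=\{\rho_j\}$
and $\Sigma_K(u)\setminus\{0\}=\{\sigma_k\}$.
\item Let $u_j$ and $u'_k$ be the orthogonal projections of $u$ onto
$E_u(\rho_j)$ and $F_u(\sigma_k)$. There are unique $\Psi_r\in\mathcal B$
such that
\begin{equation}\label{defPsi}
\rho_ju_j=\Psi_{2j-1}H_uu_j\ ,\qquad K_uu'_k=\sigma_k\Psi_{2k}u'_k\ .
\end{equation}
\item The pair $(\dim E_u(s_r),\dim F_u(s_r))$ equals $(d_r+1,d_r)$ for $r$
odd and $(d_r,d_r+1)$ for $r$ even, where $d_r:=\deg\Psi_r$. For any other
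$s>0$, $E_u(s)=F_u(s)=\{0\}$.
\end{enumerate}
\end{proposition}

\subsection{Main result}
Put $\mathcal S_n:=\Omega_n\times\mathcal B^n$ for $1\le n\le\infty$, and
let $\mathcal S$ be the union of these sets. Proposition \ref{direct}
defines the map
$$\Phi:VMO_+\setminus\{0\}\longrightarrow\mathcal S\ ,\qquad
\Phi(u):=\big((s_r),(\Psi_r)\big)\ .$$

\begin{theorem}[G\'erard--Grellier {\cite[Theorem 2]{GG3}}]\label{main}
The map $\Phi$ is a bijection.

Suppose that $\Phi(u)\in\mathcal S_n$ with $n=2q$ or $n=2q-1$, and in the
second case put $\sigma_q:=0$, $\Psi_{2q}:=1$. For every $z\in\D$, the
$q\times q$ matrix $\mathcal C(z)$ with entries
\begin{equation}\label{ckj}
c_{kj}(z):=\frac{\rho_j-\sigma_kz\Psi_{2k}(z)\Psi_{2j-1}(z)}
{\rho_j^2-\sigma_k^2}
\end{equation}
is invertible. If $\Delta_{kj}(z)$ is its minor obtained by deleting row
$k$ and column $j$, then
\begin{equation}\label{formula}
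u(z)=\sum_{1\le j,k\le q}(-1)^{j+k}\,\Psi_{2j-1}(z)\,
\frac{\Delta_{kj}(z)}{\det\mathcal C(z)}\ .
\end{equation}
\end{theorem}

Besides Hartman's theorem, the proof uses only the spectral theorem for
compact selfadjoint operators and textbook facts on holomorphic and inner
functions. We do not discuss the topological properties of $\Phi$ or the
applications to the Szeg\H{o} flow, which are separate results of
\cite{GG3}.

\subsection{Earlier proofs}
The difficult part of Theorem \ref{main} is surjectivity. In
\cite{GG3,GG4}, it is first proved in finite rank, by showing that the
range of $\Phi$ is open and closed, and by an induction on the
multiplicities starting from the simple case \cite{GG2}. Infinite rank is
then reached by approximation, using the Adamyan--Arov--Krein theorem
\cite{AAK}. G\'erard and Pushnitski \cite{GP2} found a direct algebraic
verification when the list $(s_r)$ is finite; their result allows arbitrary
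inner functions.

The work closest to ours is that of Liang and Treil \cite{LT1,LT2}, which
covers infinite lists. Following Megretskii, Peller and Treil \cite{MPT},
they associate a contraction $T$ with the data, and obtain the Hankel
operator after proving that $T$ is asymptotically stable, that is,
$T^n\to0$ strongly. For simple singular values \cite{LT1}, the stability
proof goes through the L\"owner--Heinz inequality, the structure of an
auxiliary contraction, and the functional model of completely nonunitary
contractions. For multiple singular values \cite{LT2}, the data are encoded
by finitely supported measures, and Clark's theory translates these into
Blaschke products. Without compactness, stability and surjectivity may fail
\cite{GPT}.

From \cite{MPT,LT1,LT2} we take the contraction $T$, the associated map $V$
into $L^2_+$, and the use of compactness to pass from weak to strong
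convergence. The simplification comes from three points.
\begin{itemize}
\item We do not prove that $T$ is asymptotically stable, nor that $V$ is an
isometry. We need $T^ny\to0$ only for a class of vectors $y$ where this is
immediate. It already implies that $V$ intertwines the model with a Hankel
pair (Proposition \ref{realization}), and the spectral data can be read from
the intertwining.
\item The model is assembled from the Blaschke products themselves, so no
translation of the data is required.
\item The direct problem reduces to computing one reproducing kernel in two
ways (Lemma \ref{kernel}). This is a Christoffel--Darboux computation of
the kind familiar from de Branges' theory \cite{dB}. It replaces the appeal
to \cite{AAK} in \cite{GG3}, and the arguments of \cite{GP1,GP3} based on
Hitt's work \cite{Hi}, which also apply to noncompact operators.
\end{itemize}
The other ingredients are known, and are proved here in a short form. The
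facts on rank one perturbations are classical, see \cite{GG3} and the
abstract Borg theorem of \cite{LT1}. The linear system which gives
injectivity, and the idea of solving it by a contraction estimate, come
from \cite{GG3}.

\subsection{Organization of the paper}
Section \ref{rankone} describes the spectrum of a rank one perturbation.
Proposition \ref{direct} is proved in Section \ref{multiplicity}. Section
\ref{explicit} establishes injectivity and formula \eqref{formula}, and
Section \ref{onto} establishes surjectivity. The appendix solves the
classical two spectra problem.

\section{Spectral decomposition of a rank one perturbation}\label{rankone}

By a \emph{triple} $(A,B,p)$ we mean two compact nonnegative operators on a
Hilbert space and a vector $p\neq0$ such that
$$A=B+(\,\cdot\,|p)p\ .$$
Let $\Sigma_A$ be the set of $s\ge0$ with $p\not\perp\ker(A-s^2I)$, and
define $\Sigma_B$ likewise. Since $|(x|p)|^2\le(Ax|x)$, we have
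$0\notin\Sigma_A$. Write $\Sigma_A=\{\rho_1>\rho_2>\dots\}$, let $p_j$ be
the projection of $p$ onto $\ker(A-\rho_j^2I)$, and put $\tau_j:=\|p_j\|$.
For $\sigma\in\Sigma_B$, let $p'_\sigma$ be the projection of $p$ onto
$\ker(B-\sigma^2I)$.

The vector $p$ generates the same closed cyclic subspace $\M$ under $A$ and
under $B$. By the spectral theorem, both $(p_j)$ and $(p'_\sigma)$ are
orthogonal bases of $\M$, and $p=\sum p_j=\sum p'_\sigma$. Finally, set
$$m(x):=1-\sum_j\frac{\tau_j^2}{\rho_j^2-x}\ ,\qquad x\in\C\setminus\{0\}\ .$$

\begin{lemma}\label{interlace}
The sets $\Sigma_A$ and $\Sigma_B$ are disjoint, and
\begin{equation}\label{change}
p'_\sigma=\|p'_\sigma\|^2\sum_j\frac{p_j}{\rho_j^2-\sigma^2}\ ,
\qquad\sigma\in\Sigma_B\ .
\end{equation}
The zeros of $m$ in $\C\setminus\{0\}$ are simple, and they are the squares
of the positive elements of $\Sigma_B$. The two sets interlace,
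$$\rho_1>\sigma_1>\rho_2>\sigma_2>\cdots\ .$$
If $\Sigma_A$ has $q<\infty$ elements, so does $\Sigma_B$, and the chain
ends with $\rho_q>\sigma_q\ge0$. Otherwise $\Sigma_B$ consists of the
infinitely many $\sigma_k>0$, and possibly of $0$.
\end{lemma}

\begin{proof}
For $\sigma\in\Sigma_B$,
$$(\rho_j^2-\sigma^2)(p'_\sigma|p_j)=((A-B)p'_\sigma|p_j)
=\|p'_\sigma\|^2\tau_j^2\ne0\ .$$
This proves disjointness and \eqref{change}. If $\sigma>0$, the inner
product of \eqref{change} with $p$ gives $m(\sigma^2)=0$. Conversely, if
$x\neq0$ and $m(x)=0$, then $y:=\sum_j p_j/(\rho_j^2-x)$ satisfies
$(y|p)=1$ and $(A-x)y=p$. Hence $By=xy$, and $x=\sigma^2$ for some
$\sigma\in\Sigma_B$.

On the positive axis $m'<0$ away from the poles, so the zeros are simple.
Moreover $m>1$ on $(\rho_1^2,\infty)$, and $m$ decreases from $+\infty$ to
$-\infty$ on each interval $(\rho_{j+1}^2,\rho_j^2)$. This gives the
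interlacing. In the finite case, $\Sigma_B$ has $\dim\M=q$ elements, so
exactly one of them lies in $[0,\rho_q)$.
\end{proof}

The positive terms of the chain form an element of $\Omega$, which we call
the \emph{list} of the triple. We write $p'_k:=p'_{\sigma_k}$ and
$\kappa_k:=\|p'_k\|$. If $\Sigma_B$ is infinite and contains $0$, we give
this element the index $k=\infty$. The following converse is proved in the
appendix.

\begin{lemma}\label{borg}
Every element of $\Omega$ is the list of a triple acting on the space $\M$.
Two triples with the same list have the same $\tau_j$.
\end{lemma}

The numbers $\rho_j,\tau_j$ determine the matrix of $B|_\M$ in the basis
$(p_j/\tau_j)$. Therefore the list also determines whether $0\in\Sigma_B$.

\section{Multiplicities and the proof of Proposition \ref{direct}}
\label{multiplicity}

Part (1) is Lemma \ref{interlace} for the triple $(H_u^2,K_u^2,u)$. The
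other two parts rest on the next lemma.

\begin{lemma}\label{kernel}
Let $N\subset L^2_+$ be a subspace of dimension $d<\infty$, and let
$a,b\in L^2_+$ satisfy $\|a\|=\|b\|>0$ and
$$\C a\oplus N=\C b\oplus zN\ .$$
Then $a=\Psi b$, where $\Psi$ is a Blaschke product of degree $d$.
\end{lemma}

\begin{proof}
We may assume $\|a\|=1$. Let $(e_i)$ be an orthonormal basis of $N$, and
$k(z,w):=\sum_ie_i(z)\overline{e_i(w)}$ the reproducing kernel of $N$. The
two decompositions give two expressions of the same reproducing kernel,
\begin{equation}\label{CD}
a(z)\overline{a(w)}+k(z,w)=b(z)\overline{b(w)}+z\overline w\,k(z,w)\ .
\end{equation}
For $w=z$ this reads $|b|^2-|a|^2=(1-|z|^2)\sum_i|e_i|^2$. Hence
$\Psi:=a/b$ is holomorphic and bounded by $1$ on $\D$. Taking radial
limits, we get $|\Psi|=1$ almost everywhere on $\T$, so $\Psi$ is inner.
Now \eqref{CD} becomes
$$k(z,w)=b(z)\overline{b(w)}\
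\frac{1-\Psi(z)\overline{\Psi(w)}}{1-z\overline w}\ ,$$
and the fraction is the reproducing kernel of $(\Psi L^2_+)^\perp$. Taking
linear spans over the points $w$ with $b(w)\ne0$, we obtain
$N=b\,(\Psi L^2_+)^\perp$. Thus $\Psi L^2_+$ has codimension $d$. In
particular it contains a nonzero polynomial, so the inner function $\Psi$
is a finite Blaschke product, and its degree is this codimension.
\end{proof}

Fix $s>0$ and write $E:=E_u(s)$, $F:=F_u(s)$. These spaces are finite
dimensional, and $s^{-1}H_u$, $s^{-1}K_u$ are conjugations of $E$, $F$
respectively. By \eqref{basic},
$$N:=E\cap u^\perp=F\cap u^\perp\ ,\qquad H_uN=zK_uN\ .$$

If $s=\rho_j$, then $s\notin\Sigma_K(u)$, so $F=N$ and $H_uN=zN$. Applying
$H_u$ to the decomposition $E=\C u_j\oplus N$, we get
$$\C u_j\oplus N=\C H_uu_j\oplus zN\ .$$
Lemma \ref{kernel} applies with $a=u_j$ and $b=s^{-1}H_uu_j$.

If $s=\sigma_k$, then $E=N$. Hence $N':=K_uN$ satisfies $zN'=H_uN=N$.
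Applying $K_u$ to the decomposition $F=\C u'_k\oplus N$, we get
$$\C K_uu'_k\oplus N'=\C u'_k\oplus zN'\ .$$
Lemma \ref{kernel} applies to $N'$, with $a=s^{-1}K_uu'_k$ and $b=u'_k$.

For any other $s>0$, we have $E=F=N$. Hence $N=zN$, which forces $N=\{0\}$.
Proposition \ref{direct} is proved.\qed

\section{Injectivity and the explicit formula}\label{explicit}

Let $u\in VMO_+\setminus\{0\}$. We use the notation of Section
\ref{rankone} for the triple $(H_u^2,K_u^2,u)$, so that $p_j=u_j$ and
$p'_k=u'_k$. The index $k$ runs over all of $\Sigma_K(u)$. If $\sigma_k=0$
we put $\Psi_{2k}:=1$; then \eqref{defPsi} still holds, and $c_{kj}$ is
defined by \eqref{ckj} for all $k,j$.

The functions $h_j:=\rho_j^{-1}H_uu_j\in E_u(\rho_j)$ are orthogonal, with
$\|h_j\|=\tau_j$, and
\begin{equation}\label{sum}
u=\sum_ju_j=\sum_j\Psi_{2j-1}h_j\ .
\end{equation}

\begin{proposition}\label{system}
For every $z\in\D$, the sequence $x_j=h_j(z)$ is the only solution of
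\begin{equation}\label{linear}
\sum_jc_{kj}(z)\,x_j=1\quad\text{for all }k\ ,\qquad
\sum_j\frac{|x_j|^2}{\tau_j^2}<\infty\ .
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{basic} and \eqref{defPsi},
$H_uu'_k-\sigma_kz\Psi_{2k}u'_k=\kappa_k^2$. Expand $u'_k$ by
\eqref{change}, and use $H_uu_j=\rho_jh_j$ and $u_j=\Psi_{2j-1}h_j$. This
gives $\sum_jc_{kj}h_j=1$ in $L^2_+$, hence at every point of $\D$. The
summability condition is Bessel's inequality for the orthonormal family
$(h_j/\tau_j)$ and the reproducing kernel of $L^2_+$ at $z$.

For uniqueness, fix $z$, and define three linear operators on $\M$, each
diagonal in one of the two bases:
$$Ru_j:=\rho_ju_j\ ,\qquad Zu_j:=z\Psi_{2j-1}(z)\,u_j\ ,\qquad
R'u'_k:=\sigma_k\Psi_{2k}(z)\,u'_k\ .$$
Then $\|Z\|\le|z|$ and
$\|R'f\|^2\le(K_u^2f|f)\le(H_u^2f|f)=\|Rf\|^2$. By \eqref{change},
\begin{equation}\label{matrix}
(R-ZR')u'_k=\kappa_k^2\sum_jc_{kj}(z)\,u_j\ .
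\end{equation}
The difference $(x_j)$ of two solutions of \eqref{linear} defines a bounded
linear form $\lambda$ on $\M$ by $\lambda(u_j)=x_j$. By \eqref{matrix},
$\lambda R=\lambda ZR'$, so
$$|\lambda(Rf)|\le|z|\,\|\lambda\|\,\|Rf\|\ ,\qquad f\in\M\ .$$
Since $R$ has dense range, $\|\lambda\|\le|z|\,\|\lambda\|$, and
$\lambda=0$.
\end{proof}

By Lemma \ref{borg} and the observation following it, problem
\eqref{linear} depends only on $\Phi(u)$. Thus $\Phi(u)$ determines the
$h_j$, and then $u$ by \eqref{sum}. So $\Phi$ is injective. For a finite
list, \eqref{linear} is a $q\times q$ system with a unique solution. Hence
$\mathcal C(z)$ is invertible, and Cramer's rule together with \eqref{sum}
gives \eqref{formula}.

\begin{remark}
Although we do not need it, one also recovers the invertibility of
$\mathcal C(z)$ for $|z|=1$, known from \cite{GG3,GP2}. In this case $Z$ is
unitary, and $X:=Z^*R$, $Y:=R'$ are normal, with $X^*X=H_u^2$ and
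$Y^*Y=K_u^2$ on $\M$. If $Xf=Yf=:g$, then
$|(f|u)|^2=\|Xf\|^2-\|Yf\|^2=0$, and therefore $X^*g=Y^*g=H_u^2f$. The same
argument for $X^*,Y^*$ and $g$ gives $XH_u^2f=YH_u^2f$. So $\ker(X-Y)$ is
invariant under $H_u^2$ and orthogonal to $u$, hence trivial. We conclude
by \eqref{matrix}.
\end{remark}

\section{Surjectivity}\label{onto}

\subsection{From an abstract pair to a Hankel pair}
The following proposition is the key step.

\begin{proposition}\label{realization}
Let $H,K$ be compact symmetric antilinear operators on a Hilbert space
$\X$, and let $p\in\X$. Assume that $H$ is injective and that
$H^2=K^2+(\,\cdot\,|p)p$. Then there are $u\in VMO_+$ and a linear
contraction $V:\X\to L^2_+$ such that
$$Vp=u\ ,\qquad V^*u=p\ ,\qquad VH=H_uV\ ,\qquad VK=K_uV\ .$$
\end{proposition}

\begin{proof}
We have $\|Hx\|^2=\|Kx\|^2+|(p|x)|^2$, and $H$ has dense range. So the
linear map $Hx\mapsto(Kx,(p|x))$ extends to an isometry from $\X$ into
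$\X\oplus\C$, which we write $y\mapsto(Ty,(y|e))$ with $e\in\X$. Thus
$TH=K$ and $(Hx|e)=(p|x)$. Since $H$ and $K$ are symmetric, it follows that
$$TH=K=HT^*\ ,\qquad He=p\ .$$
Define
$$Vy:=\sum_{n\ge0}(T^ny|e)\,z^n\ ,\qquad u:=Vp\ .$$
Iterating the identity $\|y\|^2=|(y|e)|^2+\|Ty\|^2$, we get
\begin{equation}\label{defect}
\|y\|^2=\|Vy\|^2+\lim_{n\to\infty}\|T^ny\|^2\ .
\end{equation}
Hence $V$ is a contraction into $L^2_+$. By its definition, $VT=S^*V$ and
$V^*1=e$. Consequently
$$VHV^*z^n=VHT^{*n}e=VT^np=S^{*n}u=H_uz^n\ .$$
So $H_u=VHV^*$ is compact, and $u\in VMO_+$.

Now let $f\in L^2_+$ and $y:=HV^*f$. Since $S^nf\to0$ weakly and $H$ is
compact,
$$T^ny=HT^{*n}V^*f=HV^*S^nf\longrightarrow0\quad\text{in norm.}$$
By \eqref{defect}, $\|Vy\|=\|y\|$. As $I-V^*V\ge0$, this means $V^*Vy=y$,
that is,
$$V^*H_uf=HV^*f\ .$$
For $f=1$ we obtain $V^*u=p$. For general $f$ and $x\in\X$, symmetry gives
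$$(H_uVx|f)=(V^*H_uf|x)=(HV^*f|x)=(VHx|f)\ .$$
Hence $H_uV=VH$, and finally $K_uV=S^*VH=VTH=VK$.
\end{proof}

\subsection{Construction of the operators $H$ and $K$}
Let $((s_r),(\Psi_r))\in\mathcal S$. Lemma \ref{borg} provides a triple
$(A,B,p)$ on a space $\M$, with list $(s_r)$ and with orthogonal bases
$(p_j)$, $(p'_k)$. We attach to $\M$ one finite dimensional block for each
$r$.

Write $\Psi_r$ in the form \eqref{blaschke}, with $d_r$, $D_r$, $\psi_r$,
and consider the subspaces of $L^2_+$
$$G_r:=\frac{\C_{d_r}[z]}{D_r}\ ,\qquad N_r:=\frac{\C_{d_r-1}[z]}{D_r}\ ,$$
with $N_r=\{0\}$ if $d_r=0$. On $\T$, put $J_rf:=\Psi_r\overline f$. Then
$$J_r(z^a/D_r)={\rm e}^{-i\psi_r}z^{d_r-a}/D_r\ ,\qquad 0\le a\le d_r\ .$$
So $J_r$ is a conjugation of $G_r$, which exchanges $1$ with $\Psi_r$ and
$zN_r$ with $N_r$. It follows that
$$G_r=\C1\oplus zN_r=\C\Psi_r\oplus N_r\ ,$$
that $\overline zJ_r$ is a conjugation of $N_r$, and that $zJ_r$ is a
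conjugation of $zN_r$.

Set $W_r:=N_r$ for $r$ odd and $W_r:=zN_r$ for $r$ even, and form the
external Hilbert sum
$$\X:=\M\oplus\bigoplus_rW_r\ .$$
Extend the inclusion of $W_r$ to a linear isometry $\iota_r:G_r\to\X$ by
$$\iota_{2j-1}\Psi_{2j-1}:=p_j/\tau_j\ ,\qquad
\iota_{2k}1:=p'_k/\kappa_k\ .$$
The two bases of $\M$ yield two decompositions,
$$\X=\bigoplus_{r\ {\rm odd}}\iota_rG_r\oplus
\bigoplus_{r\ {\rm even}}\iota_rW_r
=\bigoplus_{r\ {\rm odd}}\iota_rW_r\oplus
\bigoplus_{r\ {\rm even}}\iota_rG_r\oplus\ker B\ .$$
We define $H$ along the first one and $K$ along the second one, by $K:=0$
on $\ker B$ and
\begin{equation}\label{HK}
\begin{array}{lll}
r\text{ odd}:&H\iota_r:=s_r\iota_rJ_r\ \text{ on }G_r\ ,\quad
&K\iota_r:=s_r\iota_r\,\overline zJ_r\ \text{ on }W_r\ ,\\[2pt]
r\text{ even}:&H\iota_r:=s_r\iota_r\,zJ_r\ \text{ on }W_r\ ,\quad
&K\iota_r:=s_r\iota_rJ_r\ \text{ on }G_r\ .
\end{array}
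\end{equation}
On the block of index $r$, each operator is $s_r$ times a conjugation of a
finite dimensional space. Hence $H$ and $K$ are symmetric and compact, and
$H$ is injective. Furthermore $H^2=A$ and $K^2=B$ on $\M$, while
$H^2=K^2=s_r^2I$ on $\iota_rW_r$. Therefore $H^2=K^2+(\,\cdot\,|p)p$. Let
$u$ and $V$ be given by Proposition \ref{realization}.

\subsection{Identification of the spectral data}
We have $u=Vp=\sum_jVp_j$, where $Vp_j\in E_u(\rho_j)$ by the intertwining
relation. None of these terms vanishes, because
$$(Vp_j|u)=(p_j|V^*u)=(p_j|p)=\tau_j^2\ .$$
Hence $u\ne0$, $\Sigma_H(u)=\{\rho_j\}$ and $u_j=Vp_j$. The same argument
with $K$ gives $\Sigma_K(u)=\Sigma_B$ and $u'_k=Vp'_k$. So the list of $u$
is $(s_r)$.

It remains to check \eqref{defPsi}. Fix $r$ and put $L:=V\iota_r$. For
$f\in W_r$, we have $(u|Lf)=(p|\iota_rf)=0$. So \eqref{basic} gives
$H_uLf=zK_uLf$, that is, $VH\iota_rf=zVK\iota_rf$. By \eqref{HK}, this
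reads
$$L(zg)=zL(g)\ ,$$
where $g=\overline zJ_rf$ for $r$ odd and $g=J_rf$ for $r$ even. In both
cases $g$ is an arbitrary element of $N_r$. Therefore
$L(P/D_r)=P\,L(1/D_r)$ for every $P\in\C_{d_r}[z]$, and in particular
$$L(\Psi_r)=\Psi_r\,L(1)\ .$$
If $r=2j-1$, then $u_j=\tau_jL(\Psi_r)$ and
$H_uu_j=VHp_j=\rho_j\tau_jL(1)$. If $r=2k$, then $u'_k=\kappa_kL(1)$ and
$K_uu'_k=VKp'_k=\sigma_k\kappa_kL(\Psi_r)$. In both cases \eqref{defPsi}
holds. Thus $\Phi(u)=((s_r),(\Psi_r))$, and Theorem \ref{main} is
proved.\qed

\appendix
\section{The two spectra problem}

We prove Lemma \ref{borg}.

\subsection*{Existence}
Let $(s_r)\in\Omega$. If the list has length $2q$ or $2q-1$, take $\nu=q$,
with $\sigma_q:=0$ in the second case. If it is infinite, let $\nu\geq 1$
be arbitrary. A partial fraction expansion gives
\begin{equation}\label{partial}
\prod_{j\le\nu}\frac{\sigma_j^2-x}{\rho_j^2-x}
=1-\sum_{j\le\nu}\frac{t_{j,\nu}}{\rho_j^2-x}\ ,\qquad
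t_{j,\nu}:=(\rho_j^2-\sigma_j^2)
\prod_{\substack{k\le\nu\\k\ne j}}
\frac{\rho_j^2-\sigma_k^2}{\rho_j^2-\rho_k^2}\ .
\end{equation}
By interlacing, $t_{j,\nu}$ is positive and increases with $\nu\geq j$.
Setting $x=0$ shows that $\sum_{j\le\nu}t_{j,\nu}/\rho_j^2\le1$. Define
$\tau_j>0$ by $\tau_j^2:=t_{j,q}$ in the finite case, and by
$\tau_j^2:=\lim_\nu t_{j,\nu}$ in the infinite case. Then
$\sum_j\tau_j^2/\rho_j^2\le1$.

On $\M:=\C^q$ or $\ell^2$, put $A:={\rm diag}(\rho_j^2)$, $p:=(\tau_j)$ and
$B:=A-(\,\cdot\,|p)p$. The Cauchy--Schwarz inequality gives $B\ge0$, so
$(A,B,p)$ is a triple, and $p$ is cyclic. In the finite case, its function
$m$ is \eqref{partial}. In the infinite case, set $x=\sigma_k^2$ in
\eqref{partial} and let $\nu\to\infty$; dominated convergence gives
$m(\sigma_k^2)=0$. In both cases, Lemma \ref{interlace} shows that the list
of the triple is $(s_r)$.

\subsection*{Uniqueness}
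Let $m$ and $\tilde m$ come from two triples with the same list. By Lemma
\ref{interlace}, they have the same zeros and poles in $\C\setminus\{0\}$,
all simple. Both are holomorphic and equal to $1$ at infinity. So
$g(\zeta):=m(1/\zeta)/\tilde m(1/\zeta)$ is an entire function without
zeros, and $g(0)=1$. It is real on $\R$, hence positive there. For
$x\notin\R$, the imaginary parts of $m(x)$ and $\tilde m(x)$ are nonzero
and have the same sign, so $m(x)/\tilde m(x)$ is not negative. Thus $g$
omits $(-\infty,0]$, and Liouville's theorem, applied to $1/(1+\sqrt g)$,
gives $g=1$. Comparing residues, we get $\tau_j=\tilde\tau_j$.\qed

\end{document}
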